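\documentclass[11pt]{amsart}
\usepackage{amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cR}{\mathcal{R}^{2}}
\newcommand{\cQ}{\mathcal{Q}_{a,\tau}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[]{Complete Critical Metrics of the $L^{2}$ Norm of Ricci Curvature in Dimensions $n\neq 4$.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{section}{-1}

\section{Introduction}

This paper extends to all dimensions $n \neq 4$ a rigidity theorem proved by Anderson in [An] for 3-manifolds, and determines how much of its sign hypothesis is needed.

Let $N$ be a connected manifold without boundary, of dimension $n \geq 3$. On smooth metrics $g$ on $N$, with Ricci curvature $r$ and scalar curvature $s$, consider
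\begin{equation}\label{e0.1}
\cR(g) = \int_{N}|r|^{2}dV .
\end{equation}
We call $g$ an $\cR$ critical metric if the first variation of \eqref{e0.1} vanishes for all compactly supported variations; the integral itself need not be finite. By [B, 4.66], this means
\begin{equation}\label{e0.2}
\nabla\cR = D^{*}Dr + D^{2}s - 2\mathring{R}\, r - \tfrac12(\Delta s - |r|^{2})\, g = 0,
\end{equation}
where $\Delta = \operatorname{tr}D^{2}$ and $\mathring R$ is the curvature tensor acting on symmetric forms. The trace of \eqref{e0.2} is
\begin{equation}\label{e0.3}
\Delta s = \frac{n-4}{n}\,|r|^{2}.
\end{equation}
By itself, \eqref{e0.3} says only that $g$ is critical under compactly supported conformal variations.

Ricci-flat metrics solve these equations. If $N$ is closed and $n \neq 4$, integration of \eqref{e0.3} shows that there are no other solutions. Anderson's theorem [An, Thm.~0.1] states that a complete $\cR$ critical metric on a 3-manifold, with $s \geq 0$ everywhere, is flat. Our main result is the following.

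\begin{theorem}\label{t0.1}
Let $(N,g)$ be a complete solution of the trace equation \eqref{e0.3}.

{\rm (i)} If $n = 3$, then $(N,g)$ is flat.

{\rm (ii)} If $n \geq 5$, then $\sup_{N}s = 0$, and either $(N,g)$ is Ricci-flat or $s < 0$ everywhere.

\noindent
In particular, in every dimension $n \neq 4$, a complete $\cR$ critical metric whose scalar curvature is non-negative at a single point is Ricci-flat.
\end{theorem}

No bound on the curvature, the volume growth or the energy is assumed. Behind the theorem is a local estimate, Theorem \ref{t3.1}: any solution of \eqref{e0.3} satisfies
\begin{equation}\label{e0.4}
(n-4)\, s(x) \leq C(n)\, d^{-2}
\end{equation}
whenever the closed ball of radius $d$ about $x$ is compact. Dimension 4 must be excluded from Theorem \ref{t0.1}, since the round $S^{4}$ is $\cR$ critical.

The closest earlier results are these. For $n = 3$, Catino, Mastrolia and Monticelli [CMM1, Thm.~1.2] removed the hypothesis $s \geq 0$ from Anderson's theorem. Their proof, like his, needs the full system \eqref{e0.2} for regularity and blow-up arguments, so what is new in (i) is that the scalar equation \eqref{e0.3} suffices. For $n > 4$, it is remarked in [CMM1, \S 1] that rigidity for $\cR$ is not to be expected without conditions on the full curvature tensor $R$. An alternative like that in (ii) is known for two other functionals. For $\int s^{2}$ it is proved in [CMM2], following [C]; there the full Euler-Lagrange equation prescribes a Bakry-\'Emery Ricci tensor, so that comparison geometry applies. For $\int |R|^{2}$ it is proved by Euh and Park [EP, Thm.~A] under the assumption of finite energy. In \S 5.2 we extend (ii) to all positive definite combinations of $\int|R|^{2}$, $\int |r|^{2}$ and $\int s^{2}$, and so remove that assumption.

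It is natural to ask whether the case $s<0$ in (ii) can be ruled out, as it is for $n = 3$. It cannot, in any dimension, even for solutions of the full system.

\begin{theorem}\label{t0.2}
For every $n \geq 5$, there is a complete $O(n)$ invariant $\cR$ critical metric on $\mathbb{R}^{n}$ with negative sectional curvature.
\end{theorem}

Complete examples with $s<0$ were found in [CMM2] for $\int s^{2}$, and in [EP] for $\int|R|^{2}$ when $n = 5$.

For $n\geq 5$, \eqref{e0.3} gives $\Delta s \geq c\, s^{2}$ with $c>0$. If $r$ were bounded below, the maximum principle at infinity would then force $s \leq 0$. However, \eqref{e0.3} controls $r$ only in $L^{2}$, which is below the critical exponent $n/2$, and says nothing about the Weyl curvature. The main point of the proof is that the $L^{2}$ norm of $r$ with respect to the heat kernel is enough to bound the speed at which heat spreads, in any dimension. This is exactly the quantity which \eqref{e0.3} controls.

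The trace equations are derived in \S 1. The heat flow estimate and the resulting maximum principle are proved in \S 2, and applied in \S 3 to prove \eqref{e0.4} and Theorem \ref{t0.1}(ii). Part (i) is proved in \S 4, independently of [An] and [CMM1]. Theorem \ref{t0.2} and the other functionals are treated in \S 5.

\section{Conformal Variations and the Trace Equation.}

With \S 5 in view, we consider the family of functionals
\begin{equation}\label{e1.1}
\cQ(g) = \int_{N}\bigl(a|W|^{2} + |r|^{2} + \tau s^{2}\bigr)dV,
\end{equation}
where $W$ is the Weyl curvature. Thus $\cR = \mathcal{Q}_{0,0}$, while $\int|R|^{2}$ is a multiple of $\cQ$ with $a = \frac{n-2}{4}$ and $\tau = -\frac{1}{2(n-1)}$.

Under the variation $g' = 2\psi g$, with $\psi$ of compact support, one has, cf.~[B, Ch.~1J],
$$r' = -(n-2)D^{2}\psi - \Delta\psi\cdot g, \qquad s' = -2\psi s - 2(n-1)\Delta\psi, \qquad dV' = n\psi\, dV,$$
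and $(|W|^{2})' = -4\psi|W|^{2}$. The Bianchi identity gives $\int\langle r, D^{2}\psi\rangle = \frac12\int\psi\Delta s$. Hence $g$ is critical for $\cQ$ under conformal variations if and only if
\begin{equation}\label{e1.2}
\bigl(n + 4(n-1)\tau\bigr)\Delta s = (n-4)\bigl(a|W|^{2} + |r|^{2} + \tau s^{2}\bigr).
\end{equation}

Suppose $n\neq 4$, $a \geq 0$ and $\tau > -1/n$. Then $n + 4(n-1)\tau > (n-2)^{2}/n > 0$. Also, since $s^{2} \leq n|r|^{2}$, we have $|r|^{2} + \tau s^{2} \geq \min(1, 1+n\tau)|r|^{2}$. Set $\sigma = s$ if $n \geq 5$ and $\sigma = -s$ if $n = 3$. Then \eqref{e1.2} implies
\begin{equation}\label{e1.3}
\Delta\sigma \geq \kappa|r|^{2}
\end{equation}
for some $\kappa = \kappa(n,\tau) > 0$. Only this inequality is used in \S 3.

\section{A Maximum Principle without Curvature Bounds.}

In this section $(N,g)$ is any Riemannian $n$-manifold, not necessarily complete, and $B_{x}(\rho)$ is the geodesic $\rho$-ball about $x$. The positive constants $c$, $C$ and $\delta$ depend only on $n$.

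We begin with a differential inequality for the localized Fisher information of a solution of the heat equation. It combines two known computations. The first is the Bochner formula along the heat flow, as used by Bakry and \'Emery [BE]. The second is an integration by parts bounding $\int p|\nabla\log p|^{4}$ by $\int p|D^{2}\log p|^{2}$, which in Euclidean domains may be found for instance in [W, Lemma 3.3].

\begin{lemma}\label{l2.1}
Let $\Omega\subset N$ be open and relatively compact, and let $p > 0$ be a smooth solution of $\partial_{t}p = \Delta p$ on $\Omega\times(0,\infty)$, with $\int_{\Omega}p \leq 1$ for all $t$. Let $\eta$ be a Lipschitz function of compact support in $\Omega$, with $0 \leq \eta \leq 1$ and $|\nabla\eta| \leq \ell$. Then $I(t) = \int_{\Omega}\eta^{4}|\nabla p|^{2}/p$ satisfies
\begin{equation}\label{e2.1}
I' \leq -\delta I^{2} + C\Bigl(\int_{\Omega}|r|^{2}p + \ell^{4}\Bigr).
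\end{equation}
\end{lemma}

\begin{proof}
Let $f = \log p$ and $F = p|\nabla f|^{2}$. Since $\partial_{t}f = \Delta f + |\nabla f|^{2}$, the Bochner formula gives
\begin{equation}\label{e2.2}
(\partial_{t} - \Delta)F = -2p\bigl(|D^{2}f|^{2} + r(\nabla f,\nabla f)\bigr).
\end{equation}
Note also that $|\nabla F| \leq p|\nabla f|\,(|\nabla f|^{2} + 2|D^{2}f|)$. Write $\|\cdot\|$ for the norm in $L^{2}(\Omega, p\,dV)$, and set
$$X = \|\eta^{2}D^{2}f\|, \qquad Y = \|\eta^{2}|\nabla f|^{2}\|, \qquad E = \|r\|.$$
Since $\int p \leq 1$, the Cauchy-Schwarz inequality gives $I \leq \|\eta\nabla f\|^{2} \leq Y$. Multiply \eqref{e2.2} by $\eta^{4}$ and integrate the term $\eta^{4}\Delta F$ by parts once. Using Cauchy-Schwarz again, we obtain
\begin{equation}\label{e2.3}
I' \leq -2X^{2} + 2EY + 4\ell\, Y^{1/2}(Y + 2X).
\end{equation}

Next, since $p\nabla f = \nabla p$ and $|\Delta f| \leq \sqrt n\,|D^{2}f|$,
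$$Y^{2} = \int\eta^{4}|\nabla f|^{2}\langle\nabla f,\nabla p\rangle = -\int p\operatorname{div}\bigl(\eta^{4}|\nabla f|^{2}\nabla f\bigr) \leq (\sqrt n + 2)XY + 4\ell\, Y^{3/2}.$$
As $4\ell\, Y^{1/2} \leq \frac12Y + 8\ell^{2}$, it follows that $Y \leq 2(\sqrt n+2)X + 16\ell^{2}$. Hence, with $\delta = \frac{1}{32}(\sqrt n + 2)^{-2}$,
\begin{equation}\label{e2.4}
X^{2} \geq 4\delta Y^{2} - C\ell^{4}.
\end{equation}
In \eqref{e2.3}, estimate $8\ell\, Y^{1/2}X \leq X^{2} + 16\ell^{2}Y$. By Young's inequality, each of the three terms $2EY$, $4\ell\, Y^{3/2}$ and $16\ell^{2}Y$ is at most $\delta Y^{2} + C(E^{2} + \ell^{4})$. Together with \eqref{e2.4}, this gives $I' \leq -\delta Y^{2} + C(E^{2} + \ell^{4})$. Since $I\leq Y$, \eqref{e2.1} follows.
\end{proof}

The next result is a local form of the weak maximum principle at infinity. Globally, that principle is equivalent to the conservation of heat, cf.~[PRS]. Conservation of heat was derived from the Bochner formula and first order cutoff functions by Bakry [Ba] when $r$ is bounded below, and by Braun and G\"uneysu [BG] under Kato type bounds. Here the only control on $r$ comes from the function $u$ itself.

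\begin{proposition}\label{p2.2}
Suppose the closed ball $\bar B_{x}(2\rho)$ is compact. Let $u$ be a smooth function on $B_{x}(2\rho)$ with
\begin{equation}\label{e2.5}
u \geq 0, \qquad \Delta u \leq -|r|^{2},
\end{equation}
and let $A > u(x)$. Then there is a point $y\in B_{x}(2\rho)$ such that
\begin{equation}\label{e2.6}
u(y) \leq 4A, \qquad -\Delta u(y) \leq C\bigl(A\rho^{-2} + A^{3/2}\rho^{-1}\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Choose a connected open set $\Omega$ with smooth, possibly empty, boundary, such that $\bar B_{x}(\rho)\subset\Omega$ and $\bar\Omega\subset B_{x}(2\rho)$. Let $p_{o} \geq 0$ be a smooth function of integral 1, with compact support in $B_{x}(\rho/2)\cap\{u < A\}$. Let $p$ solve the heat equation on $\Omega$ with initial value $p_{o}$ and with $p = 0$ on $\partial\Omega$. For $t > 0$ we have $p > 0$ in $\Omega$ and $\int_{\Omega} p \leq 1$, and the outward normal derivative of $p$ is non-positive. Since $u \geq 0$, Green's formula gives $\frac{d}{dt}\int_{\Omega}up \leq \int_{\Omega}p\,\Delta u$. Thus, for all $T > 0$,
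\begin{equation}\label{e2.7}
\int_{\Omega}u\, p(\cdot,T) + \int_{0}^{T}\!\!\int_{\Omega}(-\Delta u)\,p \leq A,
\end{equation}
and both terms on the left are non-negative.

Apply Lemma \ref{l2.1} with $\eta = 1$ on $B_{x}(\rho/2)$, $\eta = 0$ outside $B_{x}(\rho)$ and $\ell = 2/\rho$. Let $e(t)$ be the integral over $[0,t]$ of the last term in \eqref{e2.1}. By \eqref{e2.5} and \eqref{e2.7}, $0\leq e(t) \leq C(A + t\rho^{-4})$. The function $J = I - e$ satisfies $J' \leq -\delta I^{2}$, so it is non-increasing. If $J(t) > 0$, then on $(0,t]$ we have $I \geq J > 0$, and so $(1/J)' \geq \delta$. Hence in all cases $J(t) \leq 1/(\delta t)$, and therefore
\begin{equation}\label{e2.8}
I(t) \leq C(t^{-1} + A) \qquad \text{for } 0 < t \leq \rho^{2}.
\end{equation}

This limits the rate at which heat leaves the ball. Indeed $M(t) = \int\eta^{4}p$ satisfies $M(0) = 1$ and $|M'| \leq 4\ell\int\eta^{3}|\nabla p| \leq 8\rho^{-1}I^{1/2}$. By \eqref{e2.8},
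$$1 - M(t) \leq C\rho^{-1}\bigl(t^{1/2} + tA^{1/2}\bigr) \qquad \text{for } t \leq \rho^{2}.$$
Thus $M \geq \frac12$ on $[0,T]$, where $T = c\cdot\min(\rho^{2}, \rho A^{-1/2})$ and $c$ is small.

By \eqref{e2.7}, the integral of $p$ over $\{u > 4A\}$ is at most $\frac14$ at all times. So for $t\leq T$, its integral over the compact set $K = \bar\Omega\cap\{u \leq 4A\}$ is at least $\frac14$. Let $y$ minimize $-\Delta u$ on $K$. Then \eqref{e2.7} gives $\frac14T\cdot(-\Delta u(y)) \leq A$, which is \eqref{e2.6}.
\end{proof}

\section{Apriori Estimates for the Scalar Curvature.}

In this section we prove \eqref{e0.4} and Theorem \ref{t0.1}(ii). Throughout, $\sigma$ denotes one of the two functions $\pm s$, so that $\sigma^{2} \leq n|r|^{2}$.

\begin{theorem}\label{t3.1}
Suppose $(N,g)$ satisfies $\Delta\sigma \geq \kappa|r|^{2}$ for some $\kappa > 0$, and that the closed ball $\bar B_{x_{o}}(d)$ is compact. Then
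\begin{equation}\label{e3.1}
\sigma(x_{o}) \leq C(n,\kappa)\, d^{-2}.
\end{equation}
\end{theorem}

\begin{proof}
We may assume $\sigma(x_{o}) > 0$, and start with a standard choice of base point. Let $x$ maximize $(d - \dist(x_{o},\cdot))^{2}\sigma$ on $\bar B_{x_{o}}(d)$. Define $V > 0$ and $\rho > 0$ by $V = \sigma(x)$ and $40\rho = d - \dist(x_{o},x)$. Then
\begin{equation}\label{e3.2}
d^{2}\sigma(x_{o}) \leq 1600\,\rho^{2}V.
\end{equation}
On $B_{x}(2\rho)$ we have $d - \dist(x_{o},\cdot) \geq 38\rho$, and hence $\sigma \leq (\frac{40}{38})^{2}V \leq \frac98V$. So the function
$$u = \kappa^{-1}\bigl(\tfrac98V - \sigma\bigr)$$
satisfies \eqref{e2.5} on $B_{x}(2\rho)$, with $u(x) = V/(8\kappa)$. Apply Proposition \ref{p2.2} with $A = V/(7\kappa)$. At the resulting point $y$, we have $\sigma(y) \geq (\frac98 - \frac47)V > \frac12V$. Therefore
$$\frac{V^{2}}{4n} \leq |r|^{2}(y) \leq -\Delta u(y) \leq C(n,\kappa)\bigl(V\rho^{-2} + V^{3/2}\rho^{-1}\bigr).$$
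Thus $\rho^{2}V \leq C(n,\kappa)(1 + (\rho^{2}V)^{1/2})$. This bounds $\rho^{2}V$, and \eqref{e3.1} follows from \eqref{e3.2}.
\end{proof}

\begin{corollary}\label{c3.2}
Suppose $(N,g)$ is complete and $\Delta\sigma \geq \kappa|r|^{2}$ for some $\kappa > 0$. Then $\sup_{N}\sigma = 0$, and either $\sigma < 0$ everywhere or $(N,g)$ is Ricci-flat.
\end{corollary}

\begin{proof}
Letting $d\to\infty$ in \eqref{e3.1} gives $\sigma \leq 0$. Hence $u = -\sigma/\kappa$ satisfies \eqref{e2.5} on all of $N$. Apply Proposition \ref{p2.2} with $x$ and $A$ fixed and $\rho\to\infty$. This gives points $y_{i}$ with $\Delta u(y_{i})\to 0$. Since $\sigma^{2} \leq n|r|^{2} \leq -n\Delta u$, it follows that $\sup\sigma = 0$. If $\sigma$ vanishes at some point, then $\sigma\equiv 0$ by the strong maximum principle, and so $\kappa|r|^{2}\leq\Delta\sigma = 0$.
\end{proof}

By \eqref{e1.3}, these two results prove \eqref{e0.4} and Theorem \ref{t0.1}(ii).

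\section{Non-Existence of Solutions in Dimension Three.}

For $n = 3$, Corollary \ref{c3.2} shows that a complete non-flat solution of \eqref{e0.3} has $s > 0$. We exclude this case by the second variation of geodesics in a conformal metric, a method due to Fischer-Colbrie [F] and Shen and Ye [SY]. Fix the constants
$$k = \tfrac{13}{7}, \qquad \beta = k - \tfrac12k^{2} = \tfrac{13}{98},$$
and note that $4\beta > \frac12$.

\begin{proposition}\label{p4.1}
Let $(N,g)$ be a complete 3-manifold with $s > 0$. Suppose that for some $\mu > 0$,
\begin{equation}\label{e4.1}
r - k\,\frac{\Delta s}{s}\, g \geq \mu s\, g.
\end{equation}
Then $N$ is compact.
\end{proposition}

\begin{proof}
Suppose not. Set $f = \log s$, $h = kf$ and $\tilde g = e^{2h}g$; this metric need not be complete. Fix $x\in N$, and let $\gamma_{j}$ be a $\tilde g$-shortest curve in the compact $g$-ball $\bar B_{x}(j)$ from $x$ to its boundary. Parametrize $\gamma_{j}$ by $g$-arclength $t$, so that it is defined at least on $[0,j]$. Its unit tangent $T$ solves $\nabla_{T}T = (\nabla h)^{\perp}$. Since $g$ is complete, solutions of this equation exist for all $t$. So a subsequence of the $\gamma_{j}$ converges, smoothly on compact intervals, to a unit speed curve $\gamma:[0,\infty)\to N$.

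The Ricci curvature of $\tilde g$ is $\tilde r = r - D^{2}h + dh\otimes dh - (\Delta h + |\nabla h|^{2})g$, cf.~[B, 1.159]. Along $\gamma_{j}$ we have $h'' = D^{2}h(T,T) + |(\nabla h)^{\perp}|^{2}$, and hence $\tilde r(T,T) = r(T,T) - h'' - \Delta h$. The second variation formula for $\tilde g$-length, summed over two parallel normal fields, gives
$$\int e^{-h}\,\tilde r(T,T)\,\psi^{2}dt \leq 2\int e^{-h}(\psi')^{2}dt,$$
for Lipschitz $\psi$ of compact support in $(0,j)$. Substituting $\psi = e^{h/2}\varphi$ and using $\int(h'\varphi^{2})' = 0$, we obtain
$$\int\bigl(r(T,T) - \Delta h - \tfrac12(h')^{2}\bigr)\varphi^{2}dt \leq 2\int(\varphi')^{2}dt.$$
Now $-\Delta h \geq -k\Delta s/s + k(f')^{2}$. Use \eqref{e4.1} and let $j\to\infty$. It follows that along $\gamma$,
\begin{equation}\label{e4.2}
\int\bigl(\beta(f')^{2} + \mu e^{f}\bigr)\varphi^{2}dt \leq 2\int(\varphi')^{2}dt,
\end{equation}
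for all Lipschitz $\varphi$ of compact support in $(0,\infty)$.

We show that no function $f$ satisfies \eqref{e4.2}. Put $t = e^{\theta}$, $\varphi = t^{1/2}\chi(\theta)$ and $y = f + 2\theta$. With a dot denoting $d/d\theta$, \eqref{e4.2} becomes
\begin{equation}\label{e4.3}
\int\bigl(\beta(\dot y - 2)^{2} + \mu e^{y}\bigr)\chi^{2}d\theta \leq \int\bigl(\tfrac12\chi^{2} + 2\dot\chi^{2}\bigr)d\theta.
\end{equation}
Define $y_{o}$ by $\mu e^{y_{o}} = 4\beta$, and let $w = \min(y,y_{o})$. Almost everywhere,
$$\beta(\dot y - 2)^{2} + \mu e^{y} \geq \beta(\dot w - 2)^{2} \geq 4\beta(1 - \dot w).$$
Take $\chi$ equal to 1 on $[0,\Theta]$, equal to 0 outside $[-1,\Theta+1]$, and linear in between. Since $w \leq y_{o}$, \eqref{e4.3} gives
$$4\beta\bigl(\Theta - y_{o} + w(0)\bigr) \leq \tfrac12\Theta + 5.$$
As $4\beta > \frac12$, this is false for large $\Theta$.
\end{proof}

For $n = 3$, \eqref{e0.3} reads $\Delta s = -\frac13|r|^{2}$. So the next result contains Theorem \ref{t0.1}(i).

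\begin{theorem}\label{t4.2}
A complete 3-manifold with $\Delta s \leq -\frac15|r|^{2}$ is flat.
\end{theorem}

\begin{proof}
If it is not flat, then $s > 0$ by Corollary \ref{c3.2}. For a unit vector $T$, write $r(T,T) = xs$. Then $|r|^{2} \geq (x^{2} + \frac12(1-x)^{2})s^{2}$. With $\lambda = k/5 = \frac{13}{35}$, minimizing over $x$ gives
\begin{equation}\label{e4.4}
\frac1s\Bigl(r(T,T) - k\frac{\Delta s}{s}\Bigr) \geq x + \lambda\bigl(\tfrac32x^{2} - x + \tfrac12\bigr) \geq \frac{\lambda}{2} - \frac{(1-\lambda)^{2}}{6\lambda}.
\end{equation}
The right side is positive, since $3\cdot 13^{2} > 22^{2}$. By Proposition \ref{p4.1}, $N$ is compact. Integrating the hypothesis over $N$ then gives $r = 0$, a contradiction.
\end{proof}

We do not know the best constant in Theorem \ref{t4.2}. In contrast to Corollary \ref{c3.2}, it cannot be taken arbitrarily small.

\begin{proposition}\label{p4.3}
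For some $\kappa > 0$, there is a complete 3-manifold with $s > 0$ and $\Delta s \leq -\kappa|r|^{2}$.
\end{proposition}

\begin{proof}
The manifold $(S^{2}\times S^{1})\#(S^{2}\times S^{1})$ has a metric of positive scalar curvature [GL], and hence one of scalar curvature 1, by the solution of the Yamabe problem [S]. Let $(N,g_{o})$ be its universal cover. Derivatives without a subscript below refer to $g_{o}$. The fundamental group is free of rank 2, and so not amenable. By Brooks' theorem [Br], the bottom $\lambda_{o}$ of the $L^{2}$ spectrum of $-\Delta$ on $N$ is therefore positive.

Fix $\lambda\in(0,\lambda_{o})$ and a smooth function $\chi \geq 0$ of compact support, $\chi\not\equiv 0$. Let
$$\varphi = (-\Delta - \lambda)^{-1}\chi = \int_{0}^{\infty}e^{\lambda t}e^{t\Delta}\chi\, dt .$$
Then $\varphi > 0$ and $\varphi\in L^{2}$. Since $g_{o}$ has bounded geometry, the Harnack inequality and elliptic estimates show that $\varphi\to 0$ at infinity, and that $|D^{j}\varphi| \leq C_{j}\varphi$ for all $j$. So $h_{o} = -\log\varphi$ tends to $+\infty$ at infinity, and its derivatives of every positive order are bounded. Moreover $\Delta h_{o} = \lambda + \chi/\varphi + |\nabla h_{o}|^{2}$ takes values in $[\lambda,\Lambda]$, for some $\Lambda<\infty$.

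Let $\nu = \lambda/(4\Lambda)$ and $q = \nu\int_{0}^{\infty}e^{-\nu t}e^{t\Delta}(\Delta h_{o})\,dt$. The heat semigroup of $g_{o}$ preserves positivity and constants, so $\lambda \leq q \leq \Lambda$. Also $\Delta q = \nu(q - \Delta h_{o}) \geq -\lambda/4$, and all derivatives of $q$ are bounded. The function $h = h_{o} + q/\nu$ then satisfies $\Delta h = q$.

For $\varepsilon > 0$, the metric $g = e^{2\varepsilon h}g_{o}$ is complete, since $h$ is bounded below. Its scalar curvature is
$$s = e^{-2\varepsilon h}\bigl(1 - 4\varepsilon q - 2\varepsilon^{2}|\nabla h|^{2}\bigr),$$
and $\Delta_{g} = e^{-2\varepsilon h}(\Delta + \varepsilon\langle\nabla h,\nabla\,\cdot\,\rangle)$. Hence, uniformly on $N$,
$$e^{4\varepsilon h}\Delta_{g}s = -\varepsilon(2q + 4\Delta q) + O(\varepsilon^{2}) \leq -\varepsilon\lambda + O(\varepsilon^{2}), \qquad e^{4\varepsilon h}|r_{g}|_{g}^{2} = O(1).$$
So $g$ has the required properties for $\varepsilon$ small.
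\end{proof}

\begin{remark}\label{r4.4}
In this example $s$ is bounded and $s\cdot g$ has exponential volume growth. But $g$ has subexponential growth, since its curvature tends to 0 at infinity. Thus the passage from (2.61) to (2.62) in the arXiv version of [An] appears to need a further argument. This is why no result of [An] or [CMM1] has been used above.
\end{remark}

\section{Existence of Complete Solutions and Other Functionals.}

\noindent{\bf \S 5.1.}
Theorem \ref{t0.2} is the case $a = \tau = 0$ of the following result.

\begin{proposition}\label{p5.1}
Let $n \geq 5$, $a\in\mathbb{R}$ and $\tau > -1/n$. There is a complete $O(n)$ invariant metric on $\mathbb{R}^{n}$, with $s < 0$, which is critical for $\cQ$ under all compactly supported variations. If $\tau = 0$, its sectional curvature is negative.
\end{proposition}

\begin{proof}
Let $m = n-1$ and consider $g = dt^{2} + \phi(t)^{2}g_{S^{m}}$, with $H = \phi'/\phi > 0$. Such metrics have $W = 0$, so the term $a|W|^{2}$ does not contribute to $\nabla\cQ$. The radial and tangential sectional curvatures are $L = -\phi''/\phi$ and $K = (1-(\phi')^{2})/\phi^{2}$. They satisfy $H' = -L - H^{2}$ and $K' = 2H(L-K)$. The radial and tangential Ricci curvatures are $r_{1} = mL$ and $r_{2} = L + (n-2)K$, and $s = r_{1} + mr_{2}$.

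The tensor $\nabla\cQ$ is $O(n)$ invariant and divergence-free. So its radial and tangential eigenvalues satisfy $P_{1}' + mH(P_{1} - P_{2}) = 0$, and it suffices to solve $P_{1} = 0$. The radial component of $\nabla\cR$ in \eqref{e0.2} is
$$-r_{1}'' - mHr_{1}' + 2mH^{2}(r_{1} - r_{2}) + \tfrac12s'' - \tfrac m2Hs' - 2r_{1}r_{2} + \tfrac12(r_{1}^{2} + mr_{2}^{2}).$$
Using the Bianchi identity $\frac12s' - r_{1}' = mH(r_{1} - r_{2})$ and its derivative, this reduces to
$$\tfrac12\bigl(-nHs' + nr_{2}^{2} - (r_{1} + r_{2})^{2}\bigr) = \tfrac12\bigl(-nHs' - nmL^{2} + m(n-2)^{2}K^{2}\bigr).$$
The gradient of $\int s^{2}$ is $2D^{2}s - 2\Delta s\cdot g - 2sr + \frac12s^{2}g$, cf.~[B, 4.66]. Its radial component is
$$\tfrac12\bigl(-4mHs' - 4m^{2}L^{2} + m^{2}(n-2)^{2}K^{2}\bigr).$$
Hence $g$ is critical if and only if
\begin{equation}\label{e5.1}
Hs' = m(bK^{2} - L^{2}), \qquad \text{where } b = \frac{(n-2)^{2}(1 + m\tau)}{n + 4m\tau}.
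\end{equation}
Note that $b - 1 = m(n-4)(1+n\tau)/(n + 4m\tau)$. Since $n \geq 5$, we have $1 < b < \frac14(n-2)^{2}$.

To solve \eqref{e5.1}, let a dot denote $d/d\log\phi$, and consider the planar system
\begin{equation}\label{e5.2}
\dot\xi = 2y\,\xi(1-\xi), \qquad \dot y = (1-y)(2y + n - 2) - \tfrac12\xi(b - y^{2}).
\end{equation}
Given a solution with $0 < \xi < 1$, set $g = (1-\xi)d\phi^{2} + \phi^{2}g_{S^{m}}$. Then
$$K = -\xi H^{2} = -\frac{\xi}{(1-\xi)\phi^{2}} < 0.$$
The first equation in \eqref{e5.2} gives $\dot K = 2(y-1)K$, so that $L = yK$ and $s = m(2y + n-2)K$. Since $Hs' = H^{2}\dot s$, the second equation in \eqref{e5.2} is then exactly \eqref{e5.1}.

The point $(\xi,y) = (0,1)$ is a saddle of \eqref{e5.2}, with eigenvalues $2$ and $-n$. Its local unstable manifold is a smooth graph $y = Y(\xi)$, with $Y'(0) = -\frac{b-1}{2(n+2)} < 0$. Take the solution on its branch $\xi > 0$. This enters the rectangle
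$$0 < \xi < 1, \qquad -\sqrt b < y < 1.$$
The lines $\xi = 0$ and $\xi = 1$ are invariant. On the top edge $\dot y < 0$, because $b > 1$. On the bottom edge $\dot y > 0$, because $2\sqrt b < n-2$. So the solution stays in the rectangle, and exists for all $\phi\in(0,\infty)$. In particular $2y + n - 2 > 0$, and $s < 0$.

Near the saddle, $d\log\phi^{2} = d\xi/(\xi(1-\xi)Y(\xi))$. Thus $\phi^{2} = \xi e^{G(\xi)}$ with $G$ smooth near $0$, and $\xi$ is a smooth function of $\phi^{2}$ vanishing at $0$. With $\phi = |x|$, the metric
$$g = |dx|^{2} - \frac{\xi}{|x|^{2}}\Bigl(\sum x_{i}dx_{i}\Bigr)^{2}$$
is therefore smooth on $\mathbb{R}^{n}$, and is critical at the origin by continuity. Since $y < 1$, $|K|$ is decreasing, and hence bounded. So $(\phi')^{2} = 1 + |K|\phi^{2} \leq 1 + C\phi^{2}$, and $g$ is complete.

Finally, if $\tau = 0$, then $b = (n-2)^{2}/n < 2(n-2)$. Thus $\dot y > 0$ on the segment $y = 0$ of the rectangle, and $y$ stays positive. Hence $L < 0$ as well as $K<0$.
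\end{proof}

\noindent{\bf \S 5.2.}
We conclude by extending Theorem \ref{t0.1} to the functionals \eqref{e1.1}.

\begin{proposition}\label{p5.2}
Let $a \geq 0$ and $\tau > -1/n$. Let $(N,g)$ be complete, and critical for $\cQ$ under compactly supported conformal variations.

{\rm (i)} If $n = 3$ and $\tau \leq \frac38$, then $(N,g)$ is flat.

{\rm (ii)} If $n \geq 5$, then $\sup_{N}s = 0$, and either $s < 0$ everywhere or $(N,g)$ is Ricci-flat. In the latter case, $(N,g)$ is flat if $a > 0$.
\end{proposition}

\begin{proof}
Part (ii) follows from \eqref{e1.3} and Corollary \ref{c3.2}; if $r = 0$, then \eqref{e1.2} gives $a|W|^{2} = 0$.

For (i), argue as in Theorem \ref{t4.2}, using \eqref{e1.2} and $\lambda = k/(3 + 8\tau)$. The right side of \eqref{e4.4} acquires the additional term $\lambda\tau$. It is then positive exactly when
$$(3 + 8\tau - k)^{2} < k^{2}(3 + 6\tau).$$
At $\tau = -\frac13$ this says $32^{2} < 39^{2}$, and at $\tau = \frac38$ it says $29^{2} < \frac{21}{4}\cdot 13^{2}$. Both are true, so by convexity it holds on $[-\frac13,\frac38]$.
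\end{proof}

In particular, for $n \geq 5$, a complete critical metric of $\int|R|^{2}$, of finite or infinite energy, is either flat or has $s < 0$ everywhere.

\begin{remark}\label{r5.3}
By Proposition \ref{p5.1}, both alternatives in (ii) occur for all the parameters allowed. For $a = 0$, the range $\tau > -1/n$ in (ii) is also optimal. Namely, take the product of a complete surface of constant curvature $\gamma\in(1 - \frac n2, 1]$ with the round $S^{n-2}$ of Ricci curvature 1. Then $s = 2\gamma + n-2$ is a positive constant, and $|r|^{2}/s^{2}$ takes every value in $[1/n,\infty)$ as $\gamma$ varies. So for each $\tau \leq -1/n$, \eqref{e1.2} has a complete solution with $s > 0$.

In (i), we do not know the optimal upper bound on $\tau$. Proposition \ref{p4.3} shows that the inequality \eqref{e1.3} alone cannot give flatness for large $\tau$.
\end{remark}

\begin{thebibliography}{CMM2}

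\bibitem[An]{An} M. T. Anderson, Extrema of curvature functionals on the space of metrics on 3-manifolds, II, Calc. Var. Partial Differential Equations 12 (2001), 1--58; arXiv:math/9912177.

\bibitem[Ba]{Ba} D. Bakry, Un crit\`ere de non-explosion pour certaines diffusions sur une vari\'et\'e riemannienne compl\`ete, C. R. Acad. Sci. Paris S\'er. I 303 (1986), 23--26.

\bibitem[BE]{BE} D. Bakry and M. \'Emery, Diffusions hypercontractives, S\'eminaire de Probabilit\'es XIX, Lecture Notes in Math. 1123, Springer, 1985, 177--206.

\bibitem[B]{B} A. Besse, Einstein Manifolds, Springer, 1987.

\bibitem[BG]{BG} M. Braun and B. G\"uneysu, Heat flow regularity, Bismut-Elworthy-Li's derivative formula, and pathwise couplings on Riemannian manifolds with Kato bounded Ricci curvature, arXiv:2001.10297.

\bibitem[Br]{Br} R. Brooks, The fundamental group and the spectrum of the Laplacian, Comment. Math. Helv. 56 (1981), 581--598.

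\bibitem[C]{C} G. Catino, Critical metrics of the $L^{2}$-norm of the scalar curvature, Proc. Amer. Math. Soc. 142 (2014), 3981--3986.

\bibitem[CMM1]{CMM1} G. Catino, P. Mastrolia and D. D. Monticelli, Rigidity of critical metrics for quadratic curvature functionals, J. Math. Pures Appl. 171 (2023), 102--121; arXiv:2110.02683.

\bibitem[CMM2]{CMM2} G. Catino, P. Mastrolia and D. D. Monticelli, Complete critical metrics for the quadratic scalar curvature functional: examples and rigidity, arXiv:2611.16712.

\bibitem[EP]{EP} Y. Euh and J. H. Park, Rigidity for the quadratic Riemann curvature functional in dimensions greater than four, arXiv:2611.24177.

\bibitem[F]{F} D. Fischer-Colbrie, On complete minimal surfaces with finite Morse index in three manifolds, Invent. Math. 82 (1985), 121--132.

\bibitem[GL]{GL} M. Gromov and H. B. Lawson, The classification of simply connected manifolds of positive scalar curvature, Ann. of Math. 111 (1980), 423--434.

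\bibitem[PRS]{PRS} S. Pigola, M. Rigoli and A. G. Setti, A remark on the maximum principle and stochastic completeness, Proc. Amer. Math. Soc. 131 (2003), 1283--1288.

\bibitem[S]{S} R. Schoen, Conformal deformation of a Riemannian metric to constant scalar curvature, J. Differential Geom. 20 (1984), 479--495.

\bibitem[SY]{SY} Y. Shen and R. Ye, On the geometry and topology of manifolds of positive bi-Ricci curvature, arXiv:dg-ga/9708014.

\bibitem[W]{W} M. Winkler, Global large-data solutions in a chemotaxis-(Navier-)Stokes system modeling cellular swimming in fluid drops, Comm. Partial Differential Equations 37 (2012), 319--351.

\end{thebibliography}

\end{document}
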